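\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,latexsym,theorem}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newenvironment{Proofc}[1]{\smallskip\par\noindent\textsc{#1}\quad}%
  {\hfill$\Box$\bigskip\par}
\newenvironment{Proof}{\begin{Proofc}{Proof}}{\end{Proofc}}

\newcommand{\G}{\Gamma}
\newcommand{\pd}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cE}{{\cal E}}

\begin{document}
\title{A short existence and uniqueness proof for stationary Mean Field Games systems on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Camilli and Marchi on stationary Mean Field Games systems on networks. It uses one fixed point argument and one energy identity, and neither equation is solved on its own. It covers every monotone coupling, every coupling bounded from below and, more generally, every coupling with $V(s)\ge-\kappa s^2-C_V$ and $\kappa$ below an explicit threshold. Some such restriction is necessary: we show by an example that the existence statement is false for arbitrary $C^1$ couplings.
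\end{abstract}
\begin{description}
\item[\textbf{MSC 2020}:] 35R02, 35Q89, 49N80.
\item[\textbf{Keywords}:] mean field games, networks, transition conditions, a priori estimates.
\end{description}

\section{Introduction}\label{intro}

Mean Field Games (MFG) were proposed in \cite{hmc,ll} as a model for equilibria among very many small players. A stationary equilibrium is described by an ergodic Hamilton-Jacobi-Bellman (HJB) equation for a value function $u$ and a Fokker-Planck (FP) equation for a density $m$, linked by a coupling $V(m)$. Camilli and Marchi \cite{cm} formulated this system on a network. Their main result \cite[Theorem 3.1]{cm} states that, for a convex Hamiltonian with quadratic growth, a classical solution exists for every $V\in C^1([0,+\infty))$ and is unique when $V$ is strictly monotone. (Throughout, we refer to the arXiv version of May 2015.)

The purpose of this note is to prove that result by elementary means. One correction is unavoidable: \emph{if $V$ may be any continuously differentiable function, the existence statement is false}. Proposition \ref{counter} gives a counterexample with $V(s)=-\frac{3\pi^2}{4}s^2$. We therefore prove existence under a quadratic lower bound on $V$, whose exponent is optimal by that example. We need no upper bound on $V$ and no new assumption on the Hamiltonian. The lower bound is automatic for monotone $V$, so in that case we obtain existence and uniqueness exactly as stated in \cite{cm}. It is also automatic if $C^1([0,+\infty))$ is read as a space of bounded functions, and with that reading we recover the whole theorem.

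The earlier proofs known to us first develop a theory for each equation and then seek a fixed point of the map $m\mapsto u\mapsto m$. In \cite{cm} this involves the Boccardo-Murat-Puel method, a comparison principle and a vanishing discount limit for the HJB equation, and the Fredholm alternative and the long time behavior of a positive semigroup for the FP equation. Achdou, Dao, Ley and Tchou \cite{adlt} allow more general transition conditions, which we do not consider, and couplings bounded from below. They also solve the two equations separately, apply Schauder's theorem for bounded $V$, and then remove a truncation of $V$. Berry and Camilli \cite{bc} use the same fixed point scheme for sticky vertices.

Here we invert only the Laplacian, by the Riesz theorem, and apply Schaefer's theorem to the pair $(u,m)$. The map is chosen so that the ergodic constant, the mass and the sign of $m$, and the transition conditions can be read off the fixed point equation. A single a priori estimate then completes the existence proof, and none of the tools listed above is needed.

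Several ingredients are borrowed. Testing each equation with the other unknown, and the resulting uniqueness of $m$, go back to Lasry and Lions \cite{ll}. Energy estimates on networks appear in \cite{adlt}. The control of a decreasing coupling by the kinetic energy, and the associated critical exponent, are due to Cirant \cite{ci} on the torus. The test function $\log m$ is classical for invariant measures, see \cite{br}. A Leray-Schauder argument built on linear solution operators is used for time dependent MFG systems by Berry \cite{be}.

After fixing the notation below, we write the system in weak form in Section \ref{sec2}. Section \ref{sec3} contains the statements and the proof of existence and uniqueness. The counterexample, which that proof does not use, is verified in Appendix \ref{appendix}.

\vskip 6mm
{\bf Networks.} Let $\G=(\cV,\cE)$ be a connected network with finitely many vertices $\{v_i\}_{i\in I}$ and edges $\{e_j\}_{j\in J}$. Each edge joins two distinct vertices and is identified with an interval $[0,l_j]$. We set $Inc_i:=\{j:\,v_i\in e_j\}$ and, for $j\in Inc_i$, we put $\sigma_{ij}=1$ if $v_i$ is the endpoint $0$ of $e_j$ and $\sigma_{ij}=-1$ otherwise. We write $u_j$ for the restriction of $u$ to $e_j$ and $\pd u$ for the derivative in the edge parameter, so that $\pd_ju(v_i):=\sigma_{ij}\pd u_j(v_i)$ is the derivative in the direction leaving $v_i$. Integrals over $\G$ are sums over the edges, $\|\cdot\|_p$ is the $L^p$ norm, and
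\[
\bar m:=\Big(\sum_{j\in J}l_j\Big)^{-1}
\]
is the uniform probability density.

The spaces $C^k(\G)$ and $H^1(\G)$ consist of the continuous functions on $\G$ which are of class $C^k$, respectively $H^1$, on each closed edge. The space $PC(\G):=\prod_jC([0,l_j])$, with the norm $\|\cdot\|_\infty$, carries no condition at the vertices. A function $\phi\in H^1(\G)$ equals its mean at some point, and this point is joined to any other by a simple path. Hence
\begin{equation}\label{sup}
\|\phi\|_\infty\le \bar m\Big|\int_\G\phi\,dx\Big|+\|\pd\phi\|_1 .
\end{equation}

\section{A weak formulation of the MFG system}\label{sec2}

Let $\nu$ equal a constant $\nu_j>0$ on each edge $e_j$, and let $\nu_0:=\min_j\nu_j$. The problem is to find $(u,m,\rho)\in C^2(\G)\times C^2(\G)\times\R$ such that
\begin{equation}\label{MFG}
\left\{
\begin{aligned}
&-\nu\pd^2u+H(x,\pd u)+\rho=V(m) &&\text{on each edge}\\
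&\nu\pd^2m+\pd\big(m\,\pd_pH(x,\pd u)\big)=0&&\text{on each edge}\\
&\sum_{j\in Inc_i}\nu_j\pd_ju(v_i)=0&&v_i\in\cV\\
&\sum_{j\in Inc_i}\big[\nu_j\pd_jm(v_i)+\sigma_{ij}\,\pd_pH_j(v_i,\pd u_j(v_i))\,m(v_i)\big]=0\quad&&v_i\in\cV\\
&\int_\G u\,dx=0,\qquad\int_\G m\,dx=1,\qquad m\ge0.
\end{aligned}
\right.
\end{equation}
Continuity of $u$ and $m$ at the vertices is part of the definition of $C^2(\G)$. The fourth line is the conservation of the flux. As in \cite{adlt} we display the orientation $\sigma_{ij}$, which in \cite{cm} is implicit and is fixed by the weak formulation of the FP equation.

For $F\in L^2(\G)$ and $g\in PC(\G)$ we have
\begin{equation}\label{weak}
\int_\G F\,\pd\phi\,dx=\int_\G g\phi\,dx\quad\forall\phi\in H^1(\G)
\iff
\left\{\begin{aligned}
&F_j\in C^1([0,l_j]),\ -\pd F_j=g_j&&\forall j\\
&\textstyle\sum_{j\in Inc_i}\sigma_{ij}F_j(v_i)=0&&\forall i.
\end{aligned}\right.
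\end{equation}
Indeed, test functions supported inside an edge give the first condition. Once it holds, integration by parts shows that the two integrals differ by $\sum_i\phi(v_i)\sum_{j\in Inc_i}\sigma_{ij}F_j(v_i)$.

By \eqref{sup}, the scalar product
\[
\langle w,\phi\rangle:=\int_\G\nu\,\pd w\,\pd\phi\,dx+\int_\G w\,dx\int_\G\phi\,dx
\]
induces an equivalent norm on $H^1(\G)$. For $g\in PC(\G)$, the Riesz theorem thus defines $Ag,Bg\in H^1(\G)$ by
\[
\langle Ag,\phi\rangle=\int_\G g\phi\,dx,\qquad
\langle Bg,\phi\rangle=\int_\G g\,\pd\phi\,dx\qquad\forall\phi\in H^1(\G).
\]
From now on, $K$ denotes constants which depend only on the data.

\begin{Lemma}\label{linear}
The linear operators $A:PC(\G)\to C^1(\G)$ and $B:PC(\G)\to C^0(\G)$ are compact, and $\|Ag\|_{C^1}\le K\|g\|_1$.
\end{Lemma}
\begin{Proof}
Set $w=Ag$. The definitions and \eqref{sup} give $\|w\|_{H^1}\le K\|g\|_1$ and $\|Bg\|_{H^1}\le K\|g\|_\infty$. By \eqref{weak}, $w\in C^2(\G)$ and $\nu\pd^2w=\int_\G w\,dx-g$. Since $|\pd w|\le l_j^{-1}\|\pd w\|_1+\|\pd^2w\|_1$ on $e_j$, we obtain $\|w\|_{C^1}\le K\|g\|_1$ and $\|w\|_{C^2}\le K\|g\|_\infty$. The embeddings $C^2(\G)\subset C^1(\G)$ and $H^1(\G)\subset C^0(\G)$ are compact by Ascoli's theorem.
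\end{Proof}

\section{Main results}\label{sec3}

The assumptions on the Hamiltonian $H=(H_j)_{j\in J}$ are those of \cite{cm}: for some $\delta,C>0$ and every $j\in J$,
\begin{align}
&H_j\in C^2([0,l_j]\times\R);\label{H1}\\
&p\mapsto H_j(x,p)\text{ is convex for every $x$};\label{H2}\\
&\delta p^2-C\le H_j(x,p)\le Cp^2+C\quad\text{for every $(x,p)$}.\label{H3}
\end{align}
The letter $C$ is reserved for the constant in \eqref{H3}.

\begin{Theorem}\label{main}
Let \eqref{H1}-\eqref{H3} hold and let $V:[0,+\infty)\to\R$ be continuously differentiable.
\begin{itemize}
\item[(i)] System \eqref{MFG} has a solution $(u,m,\rho)\in C^2(\G)\times C^2(\G)\times\R$ if, for some $C_V\ge0$ and $0\le\kappa<\nu_0^2/(4C)$,
\begin{equation}\label{V}
V(s)\ge-\kappa s^2-C_V\qquad\forall s\ge0.
\end{equation}
\item[(ii)] System \eqref{MFG} has exactly one such solution if, for all probability densities $m_1,m_2\in C^2(\G)$,
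\begin{equation}\label{V1}
\int_\G\big(V(m_1)-V(m_2)\big)(m_1-m_2)\,dx\le0\ \Rightarrow\ m_1=m_2 .
\end{equation}
\end{itemize}
\end{Theorem}

The next statement, proved in Appendix \ref{appendix}, shows that in (i) one can neither omit \eqref{V} nor allow every $\kappa$. We do not claim that the threshold $\nu_0^2/(4C)$ is optimal.

\begin{Proposition}\label{counter}
Let $\G$ be the cycle formed by the edges $[-1,0]$ and $[0,1]$, with $-1$ and $1$ identified, and let
\[
\nu=1,\qquad H(x,p)=(p-5x)^2,\qquad V(s)=-\tfrac{3\pi^2}{4}\,s^2 .
\]
Then \eqref{H1}-\eqref{H3} hold, but \eqref{MFG} has no solution.
\end{Proposition}

\begin{Remark}
This network has no boundary vertices, and a jump of $H$ at a vertex is expressly allowed in \cite{cm}. The step of \cite{cm} which fails for general $V$ is the application of the Leray-Schauder theorem: the map acts on an unbounded set, and no a priori bound is established.
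\end{Remark}

\subsection{On the Fokker-Planck equation}

We need only the following estimate, in which $m^\pm:=\max\{\pm m,0\}$.

\begin{Lemma}\label{FP}
Let $b\in PC(\G)$ and $m\in H^1(\G)$ satisfy $\int_\G m\,dx=1$ and
\[
\int_\G(\nu\pd m+m^+b)\,\pd\phi\,dx=0\qquad\forall\phi\in H^1(\G).
\]
Then $m\ge0$ and $\|m\|_\infty\le\bar m+\sqrt E/\nu_0$, where $E:=\int_\G mb^2dx$.
\end{Lemma}
\begin{Proof}
Since $m^+\pd m^-=0$ a.e., the choice $\phi=m^-$ gives $\pd m^-=0$. So $m^-$ is constant, and it vanishes because $m$ is positive somewhere. Next, take $\phi=\log(m+\varepsilon)$ with $\varepsilon>0$ and set $D:=\int_\G(\pd m)^2/(m+\varepsilon)\,dx$. The Cauchy-Schwarz inequality yields
\[
\nu_0D\le\int_\G\frac{m\,|b|\,|\pd m|}{m+\varepsilon}\,dx\le\sqrt{ED},
\qquad
\|\pd m\|_1^2\le D\int_\G(m+\varepsilon)\,dx .
\]
Letting $\varepsilon\to0$ we get $\|\pd m\|_1\le\sqrt E/\nu_0$, and we conclude by \eqref{sup}.
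\end{Proof}

\subsection{Proof of Theorem \ref{main}}

We use Schaefer's theorem in the following form (\cite[Theorem 11.3]{gt}, after a translation). \emph{Let $X$ be a Banach space, let $z_0\in X$, and let $T:X\to X$ be continuous and map bounded sets to relatively compact sets. If the solutions of $z=z_0+tT(z)$ are bounded uniformly in $t\in(0,1]$, then there is a solution for $t=1$.}

\begin{Proofc}{Proof of (i)}
Take $X=C^1(\G)\times C^0(\G)$, $z_0=(0,\bar m)$ and
\[
T(u,m):=\Big(A\big[V(m^+)-H(\cdot,\pd u)\big],\ -B\big[m^+\pd_pH(\cdot,\pd u)\big]\Big).
\]
The expressions in square brackets are continuous from $X$ to $PC(\G)$ and bounded on bounded sets. By Lemma \ref{linear}, $T$ has the required continuity and compactness.

\emph{Step 1: the fixed point equation.} Let $(u,m)=z_0+tT(u,m)$ with $t\in(0,1]$. Then $u,m\in H^1(\G)$, and we set
\[
\rho:=\int_\G u\,dx,\qquad b:=\pd_pH(\cdot,\pd u).
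\]
The equation for $m$ reads $\langle m,\phi\rangle=\int_\G(\phi-t\,m^+b\,\pd\phi)\,dx$, and $\phi=1$ gives $\int_\G m\,dx=1$. The terms containing $\int_\G\phi\,dx$ then cancel, so Lemma \ref{FP} applies with drift $tb$. Hence $m\ge0$ and, for all $\phi\in H^1(\G)$,
\begin{align}
\int_\G\nu\,\pd u\,\pd\phi\,dx+\rho\int_\G\phi\,dx&=t\int_\G\big(V(m)-H(x,\pd u)\big)\phi\,dx,\label{wu}\\
\int_\G\nu\,\pd m\,\pd\phi\,dx&=-t\int_\G mb\,\pd\phi\,dx.\label{wm}
\end{align}

\emph{Step 2: the a priori estimate.} Choose $\phi=m-\bar m$ in \eqref{wu} and $\phi=u$ in \eqref{wm}. The left-hand sides coincide, so after division by $t$ we find
\begin{equation}\label{energy}
\int_\G m\big(b\,\pd u-H(x,\pd u)\big)dx+\bar m\int_\G H(x,\pd u)\,dx=\int_\G V(m)(\bar m-m)\,dx.
\end{equation}
By \eqref{H2} and \eqref{H3}, $H(x,\pd u)+b(p-\pd u)\le Cp^2+C$ for every $p$. For $p=b/(2C)$ this becomes
\[
b\,\pd u-H(x,\pd u)\ge\frac{b^2}{4C}-C .
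\]
Moreover, $V(s)(\bar m-s)$ is bounded on $[0,\bar m]$, and by \eqref{V} it is at most $\kappa s^3+C_Vs$ for $s\ge\bar m$. Set $E:=\int_\G mb^2dx$ and note that $\int_\G m^3dx\le\|m\|_\infty^2$. From \eqref{energy}, \eqref{H3} and Lemma \ref{FP} we deduce
\[
\frac{E}{4C}+\delta\bar m\|\pd u\|_2^2\le\kappa\|m\|_\infty^2+K\le\kappa\Big(\bar m+\frac{\sqrt E}{\nu_0}\Big)^2+K .
\]
Since $\kappa/\nu_0^2<1/(4C)$, this bounds $E$, and hence $\|m\|_\infty$ and $\|\pd u\|_2$. Lemma \ref{linear} and \eqref{H3} now give
\[
\|u\|_{C^1}\le K\|V(m)-H(\cdot,\pd u)\|_1\le K .
\]

\emph{Step 3: conclusion.} Schaefer's theorem provides a pair $(u,m)$ as in Step 1 with $t=1$. By \eqref{weak} and \eqref{wu}, $u$ belongs to $C^2(\G)$ and satisfies the first and third lines of \eqref{MFG}. In particular, $b$ is $C^1$ on each closed edge. By \eqref{weak} and \eqref{wm}, the flux $\nu\pd m+mb$ is constant on each edge and is conserved at the vertices. Thus $m\in C^1(\G)$, then $m\in C^2(\G)$, and the second and fourth lines hold. Finally we subtract from $u$ its mean, leaving $\rho$ unchanged.
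\end{Proofc}

\begin{Proofc}{Proof of (ii)}
Suppose that $V'(s_0)<0$ for some $s_0>0$. Take a probability density $m_1\in C^2(\G)$ equal to $s_0$ on a short interval, and obtain $m_2\ne m_1$ by adding a small smooth function of zero mean supported there. This pair violates \eqref{V1}. Hence $V\ge V(0)$, and a solution exists by (i).

Let $(u_k,m_k,\rho_k)$, $k=1,2$, be two solutions. By \eqref{weak} they satisfy \eqref{wu}-\eqref{wm} with $t=1$. Put $w=u_1-u_2$, $h_k=H(\cdot,\pd u_k)$ and $b_k=\pd_pH(\cdot,\pd u_k)$. Convexity gives
\begin{equation}\label{convex}
b_2\,\pd w\le h_1-h_2\le b_1\,\pd w .
\end{equation}
Test the difference of the equations \eqref{wu} with $m_1-m_2$, and that of the equations \eqref{wm} with $w$. Comparing the results, we obtain
\begin{multline*}
\int_\G\big(V(m_1)-V(m_2)\big)(m_1-m_2)\,dx\\
=\int_\G\big[m_1(h_1-h_2-b_1\pd w)+m_2(b_2\pd w-h_1+h_2)\big]dx\le0,
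\end{multline*}
so $m_1=m_2$ by \eqref{V1}.

We may assume $\rho_1\ge\rho_2$. The HJB equations and \eqref{convex} then give $\nu\pd^2w\ge b_2\pd w$. Thus $e^{-G}\pd w$ is nondecreasing on each edge, where $G$ is a primitive of $b_2/\nu$ on that edge. Let $x_0$ be a maximum point of $w$ on $\G$ and let $e_j$ be any edge containing it. We have $\pd w_j(x_0)=0$: if $x_0$ is a vertex, this holds because the terms of the Kirchhoff sum are nonpositive and add up to zero. By the monotonicity of $e^{-G}\pd w$, the point $x_0$ also minimizes $w$ on $e_j$, so $w$ is constant on $e_j$. As $\G$ is connected, $w$ is constant on $\G$. The normalization gives $w=0$, and then $\rho_1=\rho_2$.
\end{Proofc}

\appendix
\section{Appendix: a coupling without solutions}\label{appendix}

In the example, a multiple of $\sqrt m$ solves the quintic Schr\"odinger equation on a circle with an attractive point interaction; see \cite{ci} for this change of unknown and \cite{bca} for the corresponding problem on a half-line. The constant $3\pi^2/4$ prescribes exactly the mass of one soliton. We shall see that a complete oscillation carries more than this mass, while an incomplete one carries less. The proof uses no outside result.

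\begin{Proofc}{Proof of Proposition \ref{counter}}
Assumptions \eqref{H1}-\eqref{H3} hold with $\delta=1/2$ and $C=50$. Suppose that $(u,m,\rho)$ solves \eqref{MFG}, and denote $d/dx$ by a prime.

\emph{Step 1: reduction to a planar system.} The transition conditions at $0$ say that $u,m\in C^1([-1,1])$. At the other vertex we use only continuity and the Kirchhoff condition, by which each of $u$, $u'$, $m$ takes equal values at $\pm1$. (As $H(0,p)$ is even in $p$, the orientation convention in the flux condition plays no role.) Set
\[
Q:=\tfrac52x^2-u,\qquad q:=Q',\qquad \mu:=\tfrac\pi2m,\qquad\lambda:=5-\rho .
\]
Then $Q(1)=Q(-1)$, $q(1)-q(-1)=10$ and
\begin{equation}\label{mass}
\int_{-1}^12\mu\,dx=\pi .
\end{equation}
By the FP equation, $\mu'-2q\mu$ is a constant $F$. Integrating $(\mu e^{-2Q})'=Fe^{-2Q}$ over $[-1,1]$ gives $F=0$, so $\mu$ is a positive multiple of $e^{2Q}$. Together with the HJB equation, this yields
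\[
\mu'=2q\mu,\qquad q'=\lambda-q^2-3\mu^2\qquad\text{on }[-1,1].
\]
Differentiation shows that $k:=\mu(\lambda-q^2-\mu^2)$ is constant. Since $\mu(-1)=\mu(1)=:\gamma$, we get $q(-1)^2=q(1)^2$, and therefore $q(\pm1)=\pm5$. Moreover,
\begin{equation}\label{qprime}
q'=k/\mu-2\mu^2,
\end{equation}
so $q(1)>q(-1)$ forces $k>0$.

We have $\mu q^2=P(\mu)$, where $P(s):=\lambda s-s^3-k$. As $P(0)<0<P(\gamma)$ and the roots of $P$ add up to zero, there are $0<\alpha<\gamma<\beta$ such that
\[
P(s)=(\beta-s)(s-\alpha)(s+\alpha+\beta),\qquad k=\alpha\beta(\alpha+\beta).
\]
Hence $\alpha\le\mu\le\beta$, and $|\mu'|=2\sqrt{\mu P(\mu)}$ vanishes only where $\mu\in\{\alpha,\beta\}$.

Define a continuous function $\theta:[-1,1]\to[0,\pi/2]$ by $\mu^2=\alpha^2+(\beta^2-\alpha^2)\sin^2\theta$. Where $\alpha<\mu<\beta$, we compute
\[
|\theta'|=\frac{\mu|\mu'|}{\sqrt{(\mu^2-\alpha^2)(\beta^2-\mu^2)}}=2\mu\sqrt{1-r},
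\qquad r:=\frac{\alpha\beta}{(\mu+\alpha)(\mu+\beta)} .
\]
Since $0<r<\alpha/\mu<1$, at these points
\begin{equation}\label{angle}
2\mu-2\alpha\le|\theta'|<2\mu .
\end{equation}

\emph{Step 2: $\mu$ cannot reach $\beta$.} Suppose that $\mu(x_0)=\beta$; then $x_0\in(-1,1)$. As $\mu'(-1)<0<\mu'(1)$, the minima of $\mu$ on $[-1,x_0]$ and on $[x_0,1]$ are interior and smaller than $\gamma$, so both equal $\alpha$. Thus $\theta$ crosses the whole of $(0,\pi/2)$ on each side of $x_0$. The strict inequality in \eqref{angle} gives $\int_{-1}^12\mu\,dx>\pi$, contrary to \eqref{mass}.

\emph{Step 3: $\mu$ cannot stay below $\beta$.} Suppose that $\mu<\beta$ everywhere. At any zero of $q$ we have $\mu=\alpha$, and so $q'=\beta(\alpha+\beta)-2\alpha^2>0$ by \eqref{qprime}. Hence $q$ has exactly one zero: $\mu$ decreases from $\gamma$ to $\alpha$ and then increases back to $\gamma$. Computing the length of $[-1,1]$ and using $s(s+\alpha+\beta)\ge\alpha\beta$ for $s\ge\alpha$, we get
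\[
2=2\int_\alpha^\gamma\frac{ds}{2\sqrt{sP(s)}}
\le\frac1{\sqrt{\alpha\beta}}\int_\alpha^\beta\frac{ds}{\sqrt{(\beta-s)(s-\alpha)}}
=\frac{\pi}{\sqrt{\alpha\beta}},
\]
that is, $4\alpha\beta\le\pi^2$.

On the other hand, $(\gamma-\alpha)(\gamma+\alpha+\beta)\le\gamma(\gamma+\beta)$ implies
\[
25=q(1)^2=P(\gamma)/\gamma\le\beta^2-\gamma^2\le\beta^2\cos^2\theta(1),
\]
whence $\pi/2-\theta(1)\ge\cos\theta(1)\ge5/\beta$. By \eqref{mass} and \eqref{angle},
\[
\pi\le\int_{-1}^1|\theta'|\,dx+4\alpha=2\theta(1)+4\alpha\le\pi-\frac{10}{\beta}+4\alpha .
\]
Therefore $10\le4\alpha\beta\le\pi^2$, which is false. Steps 2 and 3 together show that no solution exists.
\end{Proofc}

\end{document}
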